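# Frictional heating restores the energy and entropy equalities for the three-dimensional Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an incompressible Newtonian heat-conducting fluid in a smooth bounded three-dimensional domain, with no-slip walls and a prescribed nonuniform wall temperature. The viscosity and the conductivity grow like $\theta^\alpha$ and $\theta^\beta$, in a range containing $1/6<\alpha=\beta<1$. We prove that every weak solution satisfying the usual thermal inequalities has regularity above the Onsager threshold and satisfies the kinetic energy equality. We deduce that arbitrary finite-energy data admit a global solution for which the internal energy and entropy balances hold as equalities. This solution is strongly continuous in time and converges exponentially to the steady state.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded $C^\infty$ domain. Let $Dv$ be the symmetric gradient, and put $S=\nu(\theta)Dv$ and $\sigma=\nu(\theta)|Dv|^2$. The Navier–Stokes–Fourier system is

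$$\partial_tv+\operatorname{div}(v\otimes v)-\operatorname{div}S+\nabla\pi=0,\qquad \operatorname{div}v=0,\tag{1}$$

$$\partial_t\theta+\operatorname{div}(\theta v)-\operatorname{div}(\kappa(\theta)\nabla\theta)=\sigma,\tag{2}$$

with $v=0$ and $\theta=\hat\theta$ on $\partial\Omega$. For smooth solutions, the entropy $\eta=\log\theta$ satisfies

$$\partial_t\eta+\operatorname{div}(\eta v)-\operatorname{div}(\kappa(\theta)\nabla\eta)=\sigma/\theta+\kappa(\theta)|\nabla\eta|^2.\tag{3}$$

The energy estimate bounds $\sigma$ only in $L^1$. Compactness therefore gives (2) and (3) only with "$\ge$". The possible excess is heat produced by anomalous dissipation of kinetic energy.

### Previous results

For three-dimensional Newtonian fluids, Naumann [12] obtained solutions with a defect measure in (2). Feireisl and Málek [9] and Bulíček, Feireisl and Málek [5] replaced (2) by the total energy balance, under periodic and slip conditions respectively. Bulíček, Lewandowski and Málek [7] constructed suitable weak solutions for polynomially growing coefficients, again without equality in (2). The same obstruction occurs in one-equation turbulence models, where it has been removed by adding a Kelvin–Voigt term [4].

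The equalities are known for shear-thickening fluids, $|S|\sim|Dv|^{p-1}$ with $p\ge11/5$. Consiglieri [8] obtained (2). Abbatiello, Bulíček and Kaplický obtained (3) in [1] and exponential stability in [2]. Dimension two is treated in [6]. For $p<11/5$ in dimension three, which includes the Newtonian case $p=2$, the recent paper [3] proves existence and stability with (3) replaced by an inequality.

A recent preprint [11] claims, for constant viscosity, that a particular Leray solution satisfies the energy equality at almost every time. Its argument uses $H^2$ estimates that are not available for temperature-dependent viscosity. We do not use it.

### New results

We normalize the positive lower bound of the temperature to be $1$, by rescaling $\theta$, $v$ and $t$. Throughout, $\nu$ and $\kappa$ are continuous on $[1,\infty)$ and satisfy

$$c\theta^\alpha\le\nu(\theta)\le C\theta^\alpha,\qquad c\theta^\beta\le\kappa(\theta)\le C\theta^\beta,\qquad \alpha<1,\qquad \tfrac16\le\beta<7\alpha-1.\tag{A}$$

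These conditions force $\alpha>1/6$. They cover the hard-sphere and Sutherland laws ($\alpha=\beta=1/2$) and the laws of all hard inverse-power potentials. They also cover radiative conductivity ($\beta=3$) when $4/7<\alpha<1$.

Put $K(\xi)=\int_1^\xi\kappa$. The steady temperature $\hat\theta\in H^1(\Omega)$ satisfies $1\le\hat\theta\le\Lambda$ and $\Delta K(\hat\theta)=0$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the solenoidal fields in $C_c^\infty(\Omega)$. We extend velocities by zero. We set $\bar\theta=\max(\theta,\Lambda)$ in $\Omega$ and $\bar\theta=\Lambda$ outside, and write

$$\mathcal L[b]=\partial_tb(\theta)+\operatorname{div}(b(\theta)v)-\operatorname{div}(\kappa(\theta)\nabla b(\theta)).$$

**Definition.** A pair $(v,\theta)$ is a *weak solution* on $(0,T)$ if the following hold.

- **(W1)** $v\in C_w([0,T];H)\cap L^2(0,T;V)$, $\sigma\in L^1$, and $1\le\theta\in L^\infty(0,T;L^1)$. For all $k\ge\Lambda$, we have $\min(\theta,k)-\hat\theta\in L^2(0,T;H_0^1)$ and $\iint_{\{\theta<k\}}\kappa(\theta)|\nabla\theta|^2\le Ck$.
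- **(W2)** Equation (1) holds against solenoidal test fields in $C_c^\infty((0,T)\times\Omega)$.
- **(W3)** $\mathcal L[b]\ge b'(\theta)\sigma$ in $\mathcal D'((0,T)\times\Omega)$ for every concave nondecreasing $b\in C^2([1,\infty))$.
- **(W4)** $m:=\partial_t\bar\theta+\operatorname{div}(\bar\theta v)-\Delta K(\bar\theta)$ is a signed Radon measure on $(0,T)\times\mathbb R^3$.

Condition (W4) says that the heat supplied above the level $\Lambda$ is finite. All four properties come from ordinary weak compactness (Section 7), and they allow defect measures. No kinetic energy inequality is assumed.

**Theorem 1 (no anomalous dissipation).** *Assume (A). Every weak solution satisfies*

$$\tfrac12\|v(t_2)\|_2^2+\int_{t_1}^{t_2}\!\!\int_\Omega\sigma=\tfrac12\|v(t_1)\|_2^2\qquad\text{for all }0<t_1<t_2<T.\tag{4}$$

*Moreover, there is $s=s(\alpha,\beta)>1/3$ such that, for every compact interval $I\subset(0,T)$,*

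$$\|v(\cdot,\cdot+y)-v\|_{L^3(I\times\mathbb R^3)}\le C|y|^s.\tag{5}$$

**Theorem 2 (global solutions without defect).** *Assume (A). Let $v_0\in H$ and $1\le\theta_0\in L^1(\Omega)$. There is a pair $(v,\theta)$, which is a weak solution on every $(0,T)$, with the following properties.*

1. *$v\in C([0,\infty);H)$, $\theta\in C([0,\infty);L^1(\Omega))$, and $(v,\theta)(0)=(v_0,\theta_0)$.*
2. *The energy equality (4) holds for all $0\le t_1<t_2$.*
3. *Equations (2) and (3) hold as equalities of distributions.*
4. *$\|v(t)\|_2+\|\theta(t)-\hat\theta\|_1\le Ce^{-ct}$ for some $c>0$ and all $t\ge0$.*

To our knowledge, this is the first large-data existence theorem for (1)–(3) as written, for a three-dimensional Newtonian fluid with temperature-dependent viscosity.

The exponent $1/6$ is the natural threshold. For $\nu=\kappa=\theta^\alpha$, the energy-preserving scaling

$$(v,\theta)\mapsto(\lambda^{3/2}v,\lambda^3\theta)(\lambda^{5/2}t,\lambda x)$$

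maps solutions to solutions exactly when $\alpha=1/6$. So $\alpha=1/6$ plays the role of $p=11/5$. Scaling considerations of this kind appear in [7], together with a regularity conjecture. We do not prove smoothness or uniqueness, and bounded viscosities are not covered.

### Method

A fluid that dissipates strongly cannot remain cold (Lemma 3). Large strain must therefore occur mostly where the viscosity is large. Section 3 turns this into (5), which removes the convective energy flux by the commutator argument of Constantin, E and Titi [15].

A second obstruction remains. Since $\nu(\theta)$ is unbounded, it is not clear that $v$ can be approximated by smooth fields in the dissipation norm. See [10] for this difficulty in a steady scalar model. Section 4 uses Lemma 3 again, with a test function built from the mollified temperature. It shows that mollifications of $v$ stay bounded in this norm on average over dyadic scales. Section 5 constructs a symmetric regularization that respects the no-slip condition.

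## 2. Cold fluid dissipates little

Let $d$ be the signed distance to $\partial\Omega$, positive inside. We use repeatedly that

$$|B_R(x)\cap\{0<d<h\}|\le CR^2h\qquad(R,h>0).\tag{6}$$

Fix a radial $0\le\rho\in C_c^\infty(B_1)$ of mass one that is positive on $\overline B_{1/2}$. Like every nonnegative $C_c^2$ function, it satisfies $|\nabla\rho|^2\le C\rho$. Write $f_\ell$ for the spatial convolution of $f$ with $\ell^{-3}\rho(\cdot/\ell)$. Write $\mathcal A_Rf(x)$ for the mean of $f$ over $B_R(x)$.

The scale $\ell$ ranges over powers of $2$ not exceeding a small $\ell_0$. In Sections 2–5, $(v,\theta)$ is a weak solution and $I\subset(0,T)$ is a compact interval. Constants may depend on the solution and on $I$, but not on $\ell$.

We recall the standard consequences of (W1), as in [16]. Summing over dyadic levels gives $\theta^{-1-\epsilon}\kappa|\nabla\theta|^2\in L^1$ for every $\epsilon>0$. Hence $\theta^q\in L^2(0,T;H^1)$ for $0<q<(1+\beta)/2$. Interpolation with $L^\infty(0,T;L^1)$ and Hölder's inequality yield

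$$v\in L^{10/3},\qquad \theta\in L^r\ \text{ for all }r<\tfrac53+\beta,\qquad \kappa\nabla\theta\in L^{r_0}\ \text{ for some }r_0>1.\tag{7}$$

**Lemma 3.** *For $M\ge1$ and $0\le\varphi\in C_c^\infty((0,T)\times\Omega)$,*

$$M^\alpha\iint_{\{\theta\le M\}}|Dv|^2\varphi\le C\iint_{\{\theta\le2M\}}\Big[M\big(|\partial_t\varphi|+|v||\nabla\varphi|\big)+M^{1+\beta}|\Delta\varphi|\Big].\tag{8}$$

*Proof.* Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set

$$b(\xi)=-\int_\xi^\infty\lambda^{-\alpha}\chi(\lambda/M)\,d\lambda,\qquad B(\xi)=-\int_\xi^\infty\kappa b'.$$

Then $b$ is concave and nondecreasing, and the diffusion term in $\mathcal L[b]$ is $-\Delta B(\theta)$. Both functions vanish above $2M$. Since $\alpha<1$, we have $|b|\le CM^{1-\alpha}$ and $|B|\le CM^{1+\beta-\alpha}$. Finally, $b'(\theta)\sigma\ge c\mathbf 1_{\{\theta\le M\}}|Dv|^2$. Test (W3) with $\varphi$. ∎

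## 3. Regularity above the Onsager threshold

For $g\in C_c^\infty(B_2)$ define

$$w^g_\ell=\ell^2\Delta\big(\ell^{-3}g(\cdot/\ell)*v\big).$$

Since $\Delta v=2\operatorname{div}Dv=-\operatorname{curl}\operatorname{curl}v$, this quantity is controlled by $Dv$, and its evolution does not involve the pressure.

By Newton's theorem, $\rho-2^{-3}\rho(\cdot/2)=\Delta g$ for some $g\in C_c^\infty(B_2)$. Therefore $\ell^j\nabla^j(v_\ell-v_{2\ell})$, for $j\ge0$, and $\ell^2\Delta v_{2\ell}$ are all of the form $w_\ell^g$.

**Lemma 4.** *There is $s_1=s_1(\alpha,\beta)>1/3$ such that $\|w^g_\ell\|_{L^3(I\times\{d>5\ell\})}\le C_g\ell^{s_1}$.*

*Proof.* Write $w=w_\ell^g$, and work on $I\times\{d>5\ell\}$. The two formulas for $\Delta v$ and (W2) give

$$|w|\le C_0\ell^{-3/2},\qquad |w|\le C\ell\,\mathcal A_{2\ell}|Dv|,\qquad |\partial_tw|\le C\ell^{-1}\mathcal A_{2\ell}(|S|+|v|^2).\tag{9}$$

In particular, $\iint|w|^2\le C\ell^2$.

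Let $0<\tau\le\ell^{5/2}$. Denote by $\langle\cdot\rangle$ the mean over $(t-\tau,t+\tau)\times B_{2\ell}(x)$, and put $f(t,x)=\langle\sigma\rangle$. Then $\iint f\le C$, uniformly in $\tau$ and $\ell$. Comparing $w(t,x)$ with its time average, we obtain

$$|w|\le C\ell\langle|Dv|\rangle+C\tau\ell^{-1}\langle|S|+|v|^2\rangle.$$

The bounds $v\in L^\infty L^2$ and $\theta\in L^\infty L^1$, with Jensen's inequality, give

$$\langle|v|^2\rangle\le C\ell^{-3},\qquad \langle|S|\rangle^2\le\langle\nu(\theta)\rangle f\le C\ell^{-3\alpha}f.$$

Apply (8) to a cutoff on the doubled cylinder. There the mean of $|v||\nabla\varphi|$ is at most $C\ell^{-5/2}\le C/\tau$. On $\{\theta>M\}$ use $|Dv|^2\le CM^{-\alpha}\sigma$. For every $M\ge1$ this gives

$$\langle|Dv|^2\rangle\le C\big(M^{-\alpha}f+M^{1-\alpha}\tau^{-1}+M^{1+\beta-\alpha}\ell^{-2}\big).$$

Combining these estimates,

$$|w|^2\le C_1\Big[\big(\ell^2M^{-\alpha}+\tau^2\ell^{-2-3\alpha}\big)f+\ell^2M^{1-\alpha}\tau^{-1}+M^{1+\beta-\alpha}+\tau^2\ell^{-8}\Big].\tag{10}$$

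Fix a small $\epsilon>0$ and a level $U\in[\ell^{\epsilon-1},C_0\ell^{-3/2}]$. Choose

$$R=U\ell^{1-\epsilon}\in[1,C_0\ell^{-1/2-\epsilon}],\qquad M=R^{1/\alpha},\qquad \tau=4C_1\ell^2M^{1-\alpha}U^{-2}.$$

Up to constant factors,

$$\frac{M^{1+\beta-\alpha}}{U^2}=\ell^{2-2\epsilon}R^{\frac{1+\beta}\alpha-3},\qquad \frac{\tau\ell^{-4}}U=\ell^{1-3\epsilon}R^{\frac1\alpha-4},\qquad \frac{\tau^2\ell^{-2-3\alpha}}{\ell^2M^{-\alpha}}=\ell^{4-3\alpha-4\epsilon}R^{\frac2\alpha-5}.$$

Each ratio is monotone in $R$. For $\epsilon=0$ and $R=1$, the exponents of $\ell$ are $2$, $1$ and $4-3\alpha$. For $\epsilon=0$ and $R=\ell^{-1/2}$, they are

$$\frac{7\alpha-1-\beta}{2\alpha},\qquad\frac{6\alpha-1}{2\alpha},\qquad\frac{(6\alpha-1)(2-\alpha)}{2\alpha}.$$

All six numbers are positive by (A). So we can fix $\epsilon>0$ such that the three ratios tend to zero as $\ell\to0$, uniformly in $U$. The second ratio also shows that $\tau\le\ell^{5/2}$ for small $\ell$, as required.

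Thus (10) becomes $|w|^2\le U^2/2+2C_1\ell^{1+\epsilon}U^{-1}f$. Chebyshev's inequality gives

$$|\{|w|>U\}|\le C\ell^{1+\epsilon}U^{-3}.$$

Integrate over the levels $U$, using the $L^2$ bound for $U<\ell^{\epsilon-1}$. We obtain $\iint|w|^3\le C\ell^{1+\epsilon}\log(1/\ell)$. ∎

Fix $s$ with $1/3<s<\min(s_1,1/2)$.

**Proposition 5.** *Estimate (5) holds. In addition,*

$$d^{-s}v\in L^3(I\times\Omega),\qquad v\in L^r(I\times\Omega)\ \text{ for some }r>11/3.\tag{11}$$

*Proof.* Let $\chi_\ell=\chi(d/\ell)$, where now $0\le\chi\le1$ is smooth, vanishes below $20$, and equals $1$ above $40$. Define a mollification at the scale of the distance to the wall:

$$\tilde v=v_{\ell_0}+\sum_{\ell<\ell_0}(1-\chi_\ell)(v_\ell-v_{2\ell}).$$

It equals $v_{\ell_0}$ on $\{d\ge20\ell_0\}$. On the shell $\Gamma_\ell=\{20\ell\le d\le40\ell\}$ it equals $v_{2\ell}+(1-\chi_\ell)(v_\ell-v_{2\ell})$. Lemma 4 gives

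$$\|v-\tilde v\|_{L^3(I\times\Gamma_\ell)}+\ell^2\|\Delta\tilde v\|_{L^3(I\times\Gamma_\ell)}\le C\ell^{s_1}.$$

Hence $d^{-s}(v-\tilde v)$ and $d^{2-s}\Delta\tilde v$ belong to $L^3(I\times\Omega)$.

Let $h$ solve $-\Delta h=1$ in $\Omega$ with $h=0$ on $\partial\Omega$. By Hopf's lemma, $h\simeq d$, and $|\nabla h|\ge c$ near $\partial\Omega$. Since $0<2-3s<1$, the function $\phi=h^{2-3s}$ satisfies $-\Delta\phi\ge cd^{-3s}$.

For almost every $t$, the Hardy and Sobolev inequalities give

$$\int_\Omega|v|^3d^{-3s}\le C\|v/d\|_2^{3/2}\|v\|_6^{3/2}<\infty.$$

The same integral is then finite for $\tilde v$. Multiply the inequality $\Delta|\tilde v|^3\ge-3|\tilde v|^2|\Delta\tilde v|$ by $\phi\chi_\delta$ and integrate by parts. The terms containing derivatives of $\chi_\delta$ are at most $C\int_{\{0<d<40\delta\}}|\tilde v|^3d^{-3s}$, which tends to zero with $\delta$. Therefore

$$\|d^{-s}\tilde v\|_3^3\le C\int_\Omega|\tilde v|^2|\Delta\tilde v|\,d^{2-3s}\le C\|d^{-s}\tilde v\|_3^2\,\|d^{2-s}\Delta\tilde v\|_3.$$

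Divide, cube and integrate in time. This proves the first claim in (11).

It follows that $\|v\|_{L^3(I\times\{d<7\ell\})}\le C\ell^s$. Since $|w_\ell^g|\le C\mathcal A_{2\ell}|v|$, Lemma 4 extends to $\|w_\ell^g\|_{L^3(I\times\mathbb R^3)}\le C\ell^s$. Dyadic summation gives

$$\|v-v_\ell\|_{L^3(I\times\mathbb R^3)}+\ell\|\nabla v_\ell\|_{L^3(I\times\mathbb R^3)}\le C\ell^s,\tag{12}$$

and (5) follows by taking $\ell\simeq|y|$.

Finally, $|v_\ell-v_{2\ell}|\le C\ell^{-3/2}$. For $r\ge3$ we get $\iint|v_\ell-v_{2\ell}|^r\le C\ell^{3s-3(r-3)/2}$. Thus $v\in L^r(I\times\Omega)$ for all $r<3+2s$, and $3+2s>11/3$. ∎

## 4. Comparing the viscosity with its averages

Put $\omega_R=\min(1,d/R)$ in $\Omega$, and define

$$Y_R=\int_I\!\int_\Omega(\omega_R\,\mathcal A_R\bar\theta)^\alpha|Dv|^2.$$

Since $\mathcal A_R\bar\theta\le\Lambda+CR^{-3}$, the numbers $Y_R$ are bounded when $R$ stays away from zero.

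**Proposition 6.** *For all large $N$, $\displaystyle\sum_{2^{-N}\le\ell\le\ell_0}Y_\ell\le CN$.*

*Proof.* Define

$$Z_\ell=\ell^{-5}\int_0^T\!\!\iint_{\{|x-y|<4\ell,\ \bar\theta(y)>2\bar\theta(x)\}}\bar\theta(y)^{1+\beta}\,dx\,dy\,dt,$$

where $x,y\in\mathbb R^3$. Steps 1–3 prove $Y_{\ell/2}\le C+CZ_\ell$. Step 4 sums the $Z_\ell$.

**Step 1: the test function.** Choose a smooth $\omega\simeq\omega_\ell$ on $\Omega$ with $|\nabla\omega|\le C/\ell$ and $|\Delta\omega|\le C/\ell^2$. We may require $\omega\le1$, with $\omega=1$ on $\{d\ge\ell\}$. Put $\Theta=\omega\bar\theta_\ell$. By (W4),

$$\partial_t\Theta=\omega(F+m_\ell),\qquad F=\Delta(K(\bar\theta))_\ell-\operatorname{div}(\bar\theta v)_\ell.$$

Take $0\le\zeta\in C_c^\infty(0,T)$ equal to $1$ on $I$, and $0\le\psi\in C_c^\infty(8,64)$ equal to $1$ on $[16,32]$. For $M=\Lambda,2\Lambda,4\Lambda,\dots$, use

$$\varphi=\zeta(t)\,\psi(\Theta/M)$$

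in (8), and sum over $M$. Because $\Theta\le C\ell^{-3}\omega$, only finitely many of these functions are nonzero, and each vanishes near $\partial\Omega$. At each point at most three of them are nonzero.

To justify this choice, first mollify $\Theta$ in time. The terms containing $m$ sum to at most $C|m|(I'\times\mathbb R^3)$, for a compact interval $I'\subset(0,T)$ containing a neighbourhood of $\operatorname{supp}\zeta$. This is finite, since $m$ vanishes outside $\overline\Omega$. The other terms converge when the time mollification is removed. Indeed, at fixed $\ell$, the function $\Theta$ and its spatial derivatives are bounded, and $F\in L^1$.

Where $\Theta\ge32\bar\theta$, some $M$ in the list satisfies $16M\le\Theta<32M$ and $\theta\le M$. There the summed integrand on the left of (8) is at least $c\zeta\Theta^\alpha|Dv|^2$. Elsewhere, $\Theta^\alpha|Dv|^2\le C\sigma$.

On the right of (8) we have $\theta\le2M$ and $8M\le\Theta\le64M$. So the integration there is confined to

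$$E=\{(t,x)\in I'\times\Omega:\ \bar\theta_\ell\ge4\bar\theta\}.$$

The term containing $\zeta'$ is at most $C\iint\Theta\le C$. Since $\omega_{\ell/2}\mathcal A_{\ell/2}\bar\theta\le C\Theta$, we conclude that

$$Y_{\ell/2}\le C+C\iint_E\Big(|F|+|v||\nabla\Theta|+\Theta^\beta|\Delta\Theta|+\Theta^{\beta-1}|\nabla\Theta|^2\Big).\tag{13}$$

**Step 2: diffusion and transport.** Write $\mathcal A=\mathcal A_\ell$. The inequality $|\nabla\rho|^2\le C\rho$ gives $|\nabla\bar\theta_\ell|^2\le C\ell^{-2}\bar\theta_\ell\,\mathcal A\bar\theta$. With Jensen's inequality, this yields

$$|\Delta(K(\bar\theta))_\ell|+\Theta^\beta|\Delta\Theta|+\Theta^{\beta-1}|\nabla\Theta|^2\le C\ell^{-2}(1+\omega^{\beta-1})\,\mathcal A(\bar\theta^{1+\beta}).$$

The remaining terms of (13) are at most $C\ell^{-1}\big(\mathcal A(\bar\theta|v|)+|v|\mathcal A\bar\theta\big)$. By Young's inequality, this is at most

$$C\ell^{-2}\mathcal A(\bar\theta^{7/6})+C\mathcal A(\bar\theta^{5/6}|v|^2)+C|v|^2\mathcal A(\bar\theta^{5/6}).$$

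Since $\beta\ge1/6$, we have $\bar\theta^{7/6}\le\bar\theta^{1+\beta}$. Also, by (7), $\bar\theta^{5/6}$ is in $L^q$ on bounded sets for every $q<11/5$. By Proposition 5 on $I'$, $|v|^2$ is integrable to some power greater than $11/6$, the conjugate exponent of $11/5$. So the last two terms have bounded integrals, and

$$Y_{\ell/2}\le C+C\ell^{-2}\iint_E(1+\omega^{\beta-1})\,\mathcal A(\bar\theta^{1+\beta}).\tag{14}$$

**Step 3: only temperature jumps contribute.** Let $(t,x)\in E$. The points $y$ with $\bar\theta(y)>2\bar\theta(x)$ contribute at least $2\bar\theta(x)$ to the average $\bar\theta_\ell(x)$. By Jensen's inequality, $(2\bar\theta(x))^{1+\beta}$ is bounded by the right side of the next display. Hence

$$\mathcal A(\bar\theta^{1+\beta})(x)\le C\ell^{-3}\int_{B_\ell(x)\cap\{\bar\theta>2\bar\theta(x)\}}\bar\theta(y)^{1+\beta}\,dy.\tag{15}$$

This bounds the integral term in (14) by $CZ_\ell$, except for the contribution of $\omega^{\beta-1}$ on $\{d<\ell\}$.

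Since $\beta>0$, (6) gives $\mathcal A(\mathbf 1_\Omega\,\omega^{\beta-1})\le C$. By (15) and Fubini's theorem, the remaining contribution is at most

$$C\ell^{-2}\iint_{\{d<2\ell,\ \bar\theta>2\Lambda\}}\bar\theta^{1+\beta}.$$

If $d(y)<2\ell$, a fixed fraction of $B_{4\ell}(y)$ lies outside $\Omega$, where $\bar\theta=\Lambda$. So this quantity is also at most $CZ_\ell$.

**Step 4: summation over scales.** We use Nguyen's inequality [13]: for $g\in H^1(\mathbb R^3)$ and $\delta>0$,

$$\iint_{\{|g(x)-g(y)|\ge\delta\}}\frac{\delta^2}{|x-y|^5}\,dx\,dy\le C\int|\nabla g|^2.\tag{16}$$

To recall its proof, write $y=x+\lambda n$ with $|n|=1$. Then $|g(y)-g(x)|\le\lambda G_n(x)$, where $G_n$ is the maximal function of $\partial_ng$ along lines parallel to $n$. The integral in $\lambda$ is at most $G_n(x)^2/2$, and the one-dimensional maximal theorem gives (16).

Suppose $\bar\theta(y)>2\bar\theta(x)$. Choose $k=2^{j/2}\Lambda$, with $j\ge0$ an integer, such that $\sqrt2k\le\bar\theta(y)<2k$. Then $\bar\theta(x)<k$. Hence the function

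$$g_k=\min\big((\bar\theta-k)_+,(\sqrt2-1)k\big)$$

changes by $(\sqrt2-1)k$ between $x$ and $y$. Moreover, $\sum_\ell\ell^{-5}\mathbf 1_{\{|x-y|<4\ell\}}\le C|x-y|^{-5}$. By (16) and (W1), the pairs belonging to one value of $k$ contribute to $\sum_\ell Z_\ell$ at most

$$Ck^{\beta-1}\iint|\nabla g_k|^2\le\frac Ck\iint_{\{\theta<2k\}}\kappa|\nabla\theta|^2\le C.$$

The pairs with $\bar\theta(y)\le2^{4N}$ involve $O(N)$ values of $k$. For each $\ell\ge2^{-N}$, the remaining pairs contribute to $Z_\ell$ at most

$$C\ell^{-2}\iint_{\{\theta>2^{4N}\}}\theta^{1+\beta}\le C\iint\theta^{3/2+\beta}\le C,$$

by (7). There are $O(N)$ such scales. ∎

## 5. Proof of Theorem 1

Estimate (5) has been proved. To prove (4), let $I=[t_1,t_2]$. All time integrals in this section are over $I$.

### The projection

Regard $H$ as the space of solenoidal fields in $L^2(\mathbb R^3)$ that vanish outside $\Omega$. Let $P$ be the orthogonal projection onto $H$. We need the classical kernel bound

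$$|Pu(x)|\le C\int\frac{|u(y)|}{|x-y|^3}\,dy\qquad(x\in\Omega\setminus\operatorname{supp}u).\tag{17}$$

Indeed, suppose $u=0$ on $B_R(x)$. In $B_R(x)\cap\Omega$, the field $Pu$ is the gradient of a harmonic function with zero Neumann data on $\partial\Omega$. Local elliptic estimates give $|Pu(x)|\le CR^{-3/2}\|Pu\|_{L^2(B_{R/2}(x))}$. Apply the same estimate, at points outside $B_R(x)$, to fields supported in $B_{R/2}(x)$. By duality, $\|Pu\|_{L^2(B_{R/2}(x))}\le CR^{-3/2}\|u\|_1$. A decomposition of $u$ into dyadic annuli now gives (17).

### A symmetric regularization

Choose $\gamma\in C_c^\infty(-20,20)$ with $0\le\gamma\le1$, $\gamma=1$ on $[-2,2]$, and $|\gamma'|\le1/6$. Set

$$\Phi(x)=x+3\ell\,\gamma(d(x)/\ell)\,\nabla d(x).$$

This is a diffeomorphism of $\mathbb R^3$. It is the identity outside $\{|d|<20\ell\}$, and $\nabla\Phi$ and $\nabla\Phi^{-1}$ are bounded uniformly in $\ell$. It maps $\Omega$ onto $\{d>3\ell\}$, and $\{d>-\ell\}$ onto $\{d>2\ell\}$.

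The operators

$$\Phi^*u=(\nabla\Phi)^{\mathsf T}(u\circ\Phi),\qquad \Phi_*u=\Big(\frac{\nabla\Phi\,u}{\det\nabla\Phi}\Big)\circ\Phi^{-1}$$

are adjoint in $L^2$. The Piola transform $\Phi_*$ preserves solenoidal fields.

Define $\mathcal R_\ell u=P\Phi^*u_\ell$. Its adjoint $\mathcal R_\ell^*u=(\Phi_*Pu)_\ell$ maps $L^2$ boundedly into smooth solenoidal fields supported in $\{d\ge2\ell\}$. Both operators are uniformly bounded on $L^2$, and both converge strongly to the identity on $H$.

By (W2), $t\mapsto\mathcal R_\ell v(t)$ is absolutely continuous in $L^2$. With $W^\ell=\mathcal R_\ell^*\mathcal R_\ell v$, we obtain

$$\tfrac12\|\mathcal R_\ell v(t_2)\|_2^2-\tfrac12\|\mathcal R_\ell v(t_1)\|_2^2=\iint(v\otimes v):\nabla W^\ell-\iint S:DW^\ell.\tag{18}$$

The left side tends to $\frac12\|v(t_2)\|_2^2-\frac12\|v(t_1)\|_2^2$.

### The boundary correction

Put $z_1=(\Phi^*-\Phi_*)v_\ell$ and $z_2=\Phi_*\Phi_*v_\ell-v_\ell$. Since $\Phi_*v_\ell\in H$,

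$$W^\ell=(v_\ell)_\ell+e_\ell,\qquad e=z_2+\Phi_*Pz_1.$$

We claim that, in $\Omega$,

$$|\nabla e_\ell(x)|\le\frac{C\,J(x)}{\ell+d(x)},\qquad J(x)=\int_{\{0<d<30\ell\}}\frac{|v(y)|}{(\ell+|x-y|)^3}\,dy.\tag{19}$$

Both $z_i$ are supported in $\{|d|\le20\ell\}$ and bounded by $C\mathcal A_{7\ell}|v|$. Hence $|z_i|\le CJ$, and

$$\int|z_1(y)|(\ell+|x-y|)^{-3}dy\le CJ(x).$$

Also, $J$ varies by a bounded factor over distances $O(\ell)$.

If $d(x)\le60\ell$, then $|\nabla e_\ell(x)|\le C\ell^{-1}\big(J+\mathcal A_{4\ell}|Pz_1|\big)(x)$. Split $z_1$ into its parts inside and outside $B_{8\ell}(x)$. Use the $L^2$ boundedness of $P$ for the first part and (17) for the second. This gives $\mathcal A_{4\ell}|Pz_1|(x)\le CJ(x)$.

If $d(x)>60\ell$, then $e=Pz_1$ is harmonic in $B_{d(x)/4}(x)$. By (17), it is bounded there by $CJ(x)$. The interior gradient estimate completes the proof of (19).

### The convective term

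Since $\int(v_\ell\otimes v_\ell):\nabla v_\ell=0$,

$$\iint(v\otimes v):\nabla(v_\ell)_\ell=\iint\big[(v\otimes v)_\ell-v_\ell\otimes v_\ell\big]:\nabla v_\ell.$$

The bracket is bounded by $C$ times the mean of $|v(x-y)-v(x)|^2$ over $|y|<\ell$, as in [15]. By (5) and (12), the integral is $O(\ell^{3s-1})$.

Young's convolution inequality and (11) give $\|J\|_{L^3(I\times\Omega)}\le C\ell^s\log(1/\ell)$. Also, (11) gives $\|(\ell+d)^{-1/2}v\|_{L^3(I\times\Omega)}\le C\ell^{s-1/2}$. By (19),

$$\iint|v|^2|\nabla e_\ell|\le C\ell^{3s-1}\log(1/\ell).$$

Since $s>1/3$, the convective term in (18) tends to zero.

### The viscous term

Let $B$ be a ball of radius $\ell$ meeting $\{0<d<30\ell\}$. Then

$$\int_B|v|\le C\ell\int_{CB}|Dv|.$$

To see this, integrate the identity $\partial_n(v\cdot n)=n\cdot(Dv)n$ along segments of length $O(\ell)$ that leave $\Omega$. Do this for three uniformly independent directions $n$ close to the exterior normal.

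Inserting this bound into (19) gives

$$|DW^\ell|\le C\mathcal A_{2\ell}|Dv|+C\sum_{k\ge1}\mathcal A_{2^k\ell}\big(\mathbf 1_{\{d<C\ell\}}|Dv|\big).$$

Since $\alpha<1$, (6) implies, for $R\ge\ell$,

$$\mathcal A_R(\mathbf 1_\Omega\,\omega_R^{-\alpha})\le C,\qquad \mathcal A_R(\mathbf 1_{\{0<d<C\ell\}}\,\omega_R^{-\alpha})\le C(\ell/R)^{1-\alpha}.$$

Apply the Cauchy–Schwarz inequality in each average, and then in the sum. We obtain

$$|DW^\ell|^2\le C\sum_{k\ge1}2^{-k(1-\alpha)/2}\,\mathcal A_{2^k\ell}\big(\omega_{2^k\ell}^\alpha|Dv|^2\big).$$

The operator $\mathcal A_R$ is symmetric, and $\mathcal A_R(\mathbf 1_\Omega\,\nu(\theta))\le C(\mathcal A_R\bar\theta)^\alpha$. Therefore

$$\iint\nu(\theta)|DW^\ell|^2\le C\sum_{k\ge1}2^{-k(1-\alpha)/2}\,Y_{2^k\ell}.$$

By Proposition 6 and the boundedness of $Y_R$ for $R\ge\ell_0$, the sum of the left side over $2^{-N}\le\ell\le\ell_0$ is $O(N)$. So $DW^\ell$ is bounded in $L^2(\nu(\theta)\,dx\,dt)$ along some sequence $\ell\to0$.

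We know that $W^\ell\to v$ in $L^2$ and that $\nu\ge c$. Hence $DW^\ell\rightharpoonup Dv$ in the weighted space along this sequence. It follows that $\iint S:DW^\ell\to\iint\sigma$. Passing to the limit in (18) proves (4). ∎

## 6. From the energy balance to the entropy balance

**Lemma 7.** *Suppose a weak solution satisfies (2) in distributions. Let $g\in C^2([1,\infty))$ satisfy $|g'(\xi)|+\xi^2|g''(\xi)|\le C$. Then*

$$\mathcal L[g]=g'(\theta)\sigma-g''(\theta)\kappa(\theta)|\nabla\theta|^2.$$

*In particular, (3) holds.*

*Proof.* Let $b_1$ be smooth, concave and nondecreasing, with $b_1(\xi)=\xi$ on $[0,1]$ and $b_1$ constant on $[2,\infty)$. Put $b_L=Lb_1(\cdot/L)$ for $L\ge1$.

By (W3), $\mu_L=\mathcal L[b_L]-b_L'(\theta)\sigma$ is a nonnegative measure. By (2) and (7), $\mu_L\to0$ in distributions as $L\to\infty$. Hence its mass on each compact set tends to zero.

Let $u=b_L(\theta)$. Then $u$ is bounded, and both $\nabla u$ and $uv-\kappa(\theta)\nabla u$ belong to $L^2$. Mollify the equation for $u$ in space and time. Multiply it by $g'(u^\delta)\varphi$, where $u^\delta$ is the mollification of $u$ and $\varphi$ is a test function. Letting $\delta\to0$ gives

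$$\Big|\big\langle\mathcal L[g\circ b_L]-g'(u)b_L'(\theta)\sigma+g''(u)\kappa(\theta)|\nabla u|^2,\ \varphi\big\rangle\Big|\le\|g'\|_\infty\int|\varphi|\,d\mu_L.$$

By concavity, $b_L'(\theta)/b_L(\theta)\le1/\theta$. Thus $|g''(u)|\kappa|\nabla u|^2\le C\kappa|\nabla\theta|^2/\theta^2$, which is integrable. Let $L\to\infty$, using (7) and dominated convergence. ∎

## 7. Proof of Theorem 2

### Approximation

Let $\Pi_n$ be the projection onto the first $n$ Stokes eigenfunctions. It is a contraction in $H$ and in $V$. For $n\ge\Lambda$, we solve on $(0,n)$

$$\begin{aligned}
&\partial_tv^n+u^n\cdot\nabla v^n-\operatorname{div}(\nu(\theta^n)Dv^n)+\nabla\pi^n=0,&&u^n=\Pi_nv^n,\\
&\partial_t\theta^n+u^n\cdot\nabla\theta^n-\Delta K(\theta^n)=f_n,&&f_n=\min(n,\sigma_n).
\end{aligned}$$

Here $v^n$ is solenoidal and $\sigma_n=\nu(\theta^n)|Dv^n|^2$. The initial data are $(v_0,\min(\theta_0,n))$, and the boundary conditions are unchanged.

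A solution exists by Schauder's theorem in $L^2\times L^2$. Consider the closed convex set of pairs with $\|\tilde v\|_{L^\infty(0,n;H)}\le\|v_0\|_2$ and $1\le\tilde\theta\le n(1+n)$. Freeze the coefficients $\nu(\tilde\theta),\kappa(\tilde\theta)$ and the drift $\Pi_n\tilde v\in L^\infty L^6$. Solve first the linear momentum equation and then the linear heat equation.

The energy identity and the maximum principle $1\le\theta\le n(1+t)$ show that this map preserves the set. It is compact by the Aubin–Lions lemma. It is continuous because the linear energy identity upgrades weak convergence of the velocity gradients to strong convergence.

The fixed point satisfies $v^n\in L^2V\cap H^1V'$ and $\theta^n-\hat\theta\in L^2H_0^1\cap H^1H^{-1}\cap L^\infty$. This justifies all tests below.

### Uniform bounds

The kinetic energy identity is

$$\tfrac12\|v^n(t)\|_2^2+\int_0^t\!\!\int\sigma_n=\tfrac12\|v_0\|_2^2.\tag{20}$$

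For $k\ge\Lambda$, test the heat equation with $\min(1,(\theta^n-k)_+/k)$. This gives

$$\int(\theta^n(t)-2k)_++\frac1k\int_0^t\!\!\int_{\{k<\theta^n<2k\}}\kappa|\nabla\theta^n|^2\le\int(\theta_0-k)_++\int_0^t\!\!\int_{\{\theta^n>k\}}f_n.\tag{21}$$

For the low levels, test with $\min(\theta^n-\hat\theta,\Lambda)$. The transport term is at most $\Lambda\|u^n\|_2\|\nabla\hat\theta\|_2$. The gradient of this test function vanishes where $\theta^n\ge2\Lambda$. So Young's inequality bounds $\iint_{\{\theta^n\le\Lambda\}}|\nabla\theta^n|^2$ over every unit time interval.

Thus the bounds in (W1) and (7) hold on unit time intervals, uniformly in $n$ and in the interval.

### The limit is a weak solution

By the Aubin–Lions lemma and a diagonal argument, a subsequence satisfies the following on every bounded time interval:

- $v^n\to v$ in $C_wH$, and $v^n\rightharpoonup v$ in $L^2V$;
- $v^n\to v$ and $u^n\to v$ in $L^3$;
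- $\theta^n\to\theta$ almost everywhere and in $L^r$ for all $r<5/3+\beta$.

In particular, $\sqrt{\nu(\theta^n)}\to\sqrt{\nu(\theta)}$ in $L^2$. Together with (20), this gives

$$X_n:=\sqrt{\nu(\theta^n)}\,Dv^n\rightharpoonup X:=\sqrt{\nu(\theta)}\,Dv\quad\text{in }L^2.$$

Hence the stresses converge in distributions. This proves (W2), and (W1) follows by lower semicontinuity.

Let $b$ be as in (W3). The approximations satisfy the renormalized inequality with right side $b'(\theta^n)f_n$. Since $|\{\sigma_n>n\}|\le C/n$,

$$\sqrt{b'(\theta^n)}\,\mathbf 1_{\{\sigma_n\le n\}}X_n\rightharpoonup\sqrt{b'(\theta)}\,X\quad\text{in }L^2.$$

Lower semicontinuity gives (W3).

Next, let $0\le\varphi\in C_c^\infty((0,T)\times\mathbb R^3)$. Test with $\varphi\min(1,(\theta^n-\Lambda)_+/\delta)$ and let $\delta\to0$. We obtain

$$\partial_t\bar\theta^n+\operatorname{div}(\bar\theta^nu^n)-\Delta K(\bar\theta^n)\le f_n\quad\text{in }\mathcal D'((0,T)\times\mathbb R^3).$$

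In the limit, the distribution $m$ is bounded above by a finite measure. It is therefore a Radon measure, which is (W4).

### There is no defect

We have $\|v(t)\|_2\le\|v_0\|_2$, and $v(t)\rightharpoonup v_0$ as $t\to0$. Hence $v(t)\to v_0$ strongly. Theorem 1 now gives (4) for all $0\le t_1<t_2$. Weak continuity and continuity of the norm imply $v\in C([0,\infty);H)$.

By (20) and (4),

$$\limsup_n\int_0^t\!\!\int|X_n|^2\le\tfrac12\|v_0\|_2^2-\tfrac12\|v(t)\|_2^2=\int_0^t\!\!\int|X|^2.$$

So $X_n\to X$ strongly in $L^2$, and $f_n\to\sigma$ in $L^1((0,t)\times\Omega)$. Therefore (2) holds with equality and with initial value $\theta_0$. Lemma 7 gives (3).

### Continuity of the temperature

We use Porretta's theorem [14, Theorem 1.1]: a function in $L^2(0,T;H_0^1)$ whose time derivative lies in $L^2(0,T;H^{-1})+L^1$ belongs to $C([0,T];L^1)$.

By Lemma 7 with $g(\xi)=e^{-\xi}$, the theorem applies to $\zeta e^{-\theta}$ for every $\zeta\in C_c^\infty(\Omega)$. This defines $\theta(t)$ for every $t$. By (21) and Fatou's lemma,

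$$\sup_{t\le T}\int(\theta(t)-2k)_+\le\int(\theta_0-k)_++\int_0^T\!\!\int_{\{\theta\ge k\}}\sigma\longrightarrow0\qquad(k\to\infty).$$

Thus $t\mapsto\theta(t)$ is continuous in measure and uniformly integrable. Vitali's theorem gives $\theta\in C([0,T];L^1)$. The weak form of (2) gives $\theta(0)=\theta_0$.

### Convergence to the steady state

The energy identity and the Korn and Poincaré inequalities give

$$\|v^n(t)\|_2^2+\int_t^{t+1}\!\!\int\sigma_n\le Ce^{-ct}.$$

Consequently $\|u^n\|_{L^{10/3}((t,t+1)\times\Omega)}$ also decays exponentially, uniformly in $n$.

Put $y=\theta^n-\hat\theta$ and $G=K(\theta^n)-K(\hat\theta)$. These functions have the same sign, and $|G|\ge c|y|$. Let $\zeta(x)=A-|x|^2$, with $A$ so large that $\zeta\ge1$ in $\Omega$. Test the heat equation with $\zeta\max(-1,\min(G/\delta,1))$ and let $\delta\to0$. Since $\Delta K(\hat\theta)=0$ and $-\Delta\zeta=6$,

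$$\frac d{dt}\int\zeta|y|+6\int|G|\le C\int\big(f_n+|u^n||\nabla\hat\theta|+|u^n||y|\big).$$

By (7), $y$ is uniformly bounded in $L^{10/7}((t,t+1)\times\Omega)$. So the integral of the right side over $(t,t+1)$ decays exponentially. Gronwall's inequality gives $\|\theta^n(t)-\hat\theta\|_1\le Ce^{-ct}$, uniformly in $n$. Letting $n\to\infty$ and using continuity in time proves assertion 4. ∎
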